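\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\et}{\eta}
\newcommand{\io}{\iota}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
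\newcommand{\N}{{\mathbf{N}}}
\newcommand{\JS}{{\mathcal{Z}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\I}{\infty}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Commensurability of simple nuclear C*-algebras]{Commensurability
 of simple nuclear C*-algebras and crossed products by finite
 cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 46L35, 46L55; Secondary 19K35, 46L80.}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Call two C*-algebras commensurable if they are connected by a finite
chain of stable isomorphisms and crossed products by finite group
actions which fix all traces and have the weak tracial Rokhlin property.
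We classify all finite simple separable unital nuclear $\JS$-stable
C*-algebras up to commensurability, without assuming the Universal
Coefficient Theorem.
Two of them are commensurable if and only if each embeds in a matrix
algebra over the other in such a way that both composites multiply all
traces by one positive integer~$n$.
Three crossed products, by $\Z_6$, $\Z_n$, and $\Z_6$, always suffice.
If $n = 1$, the two algebras have actions of $\Z_6$ with stably
isomorphic crossed products, and no smaller group has this property.

Under the Universal Coefficient Theorem, the complete invariant is the
pairing of $K_0$ with traces, taken up to isogeny.
In particular, two simple noncommutative toruses are commensurable if
and only if the rational spans of their Pfaffians are proportional.
We also show that the Universal Coefficient Theorem for all separable
nuclear C*-algebras is equivalent to its special case for crossed
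products of the Jiang-Su algebra, or of one irrational rotation algebra,
by actions of $\Z_6$ of the kind above.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The tracial Rokhlin property was introduced by Phillips~\cite{Ph1}
in order to move from one simple C*-algebra to another.
He joined an arbitrary simple noncommutative torus to a more tractable
one by a finite chain of crossed products and fixed point algebras for
finite cyclic groups, and proved that tracial rank zero passes along
such a chain in both directions.
This raises the question of which pairs of algebras can be joined in
this way.
We call such algebras commensurable.
The actions we allow have the weak tracial Rokhlin property, which
makes sense in the absence of projections, and they fix all traces, as
do the tracially approximately inner actions of~\cite{Ph1}.

The main result of this paper, Theorem~\ref{Main}, answers the
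question for all finite simple separable unital nuclear $\JS$-stable
C*-algebras.
An algebra embeds in its crossed product by a group of order $n$, the
crossed product embeds in the $n \times n$ matrices over the algebra,
and for our actions both composites multiply traces by~$n$.
We prove that this is the only constraint.
If $A$ and $B$ embed in matrix algebras over each other, and both
composites multiply traces by a positive integer~$n$, then $A$ and $B$
are commensurable, and three crossed products are enough.
The case $n = 1$ is a kind of Schr\"{o}der-Bernstein theorem.
If there are embeddings $A \to B$ and $B \to A$ which are mutually
inverse on traces, then there are actions $\af$ and $\bt$ of $\Z_6$,
with the weak tracial Rokhlin property, such that
\[
C^* (\Z_6, A, \af) \otimes K \cong C^* (\Z_6, B, \bt) \otimes K.
\]

There is no hypothesis on K-theory or on the trace simplex, and the
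Universal Coefficient Theorem is not assumed.
When it holds, the criterion can be read off from the pairing between
$K_0$ and traces (Corollary~\ref{MainUCT}).
The group $K_1$ is then irrelevant, as is every direct summand of $K_0$
on which the traces vanish.
Torsion in $K_0$ can still matter: Example~\ref{NotVAF} is an algebra
with tracial rank zero which is commensurable with no AF~algebra.

That finite groups can change K-theory substantially has been known
since Blackadar's symmetry of the CAR algebra~\cite{Bl1}.
Further examples are in~\cite{Ph2}, and the crossed products of
irrational rotation algebras by the nontrivial finite subgroups of
${\mathrm{SL}}_2 (\Z)$ are all AF~\cite{ELPW}.
There are general realization results for actions on Kirchberg
algebras~\cite{BS1, Me}, and Barlak and Szab\'{o} reduced the problem of
the Universal Coefficient Theorem to crossed products of
${\mathcal{O}}_2$ and of the Razak-Jacelon algebra~\cite{BS1, BS2}.
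In these settings, traces are absent or vanish on $K_0$.
For finite unital algebras, Schafhauser~\cite{Sc} obtains an isomorphism,
without the Universal Coefficient Theorem, from an embedding which is
invertible on traces and in KK-theory.
Our theorem says what remains true when invertibility in KK-theory is
replaced by the existence of an embedding in the other direction.
Gardella~\cite{Ga} has recently classified strongly outer actions by
equivariant KK-theory and traces.
That theorem compares given actions, while here the actions must be
found.

The proof has three ingredients.
The first is an isomorphism criterion, obtained by adapting the argument
of~\cite{Sc}, which rests on~\cite{CETW} and~\cite{CGSTW}.
The second replaces an action on a nonsimple algebra by an action on a
simple one.
It is a finite version of Kumjian's construction~\cite{Kj}, as made
equivariant by Meyer~\cite{Me}.
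The third is the fact that the cyclotomic polynomial $1 - t + t^2$ takes
the value $1$ at $t = 1$.
It lets us insert prescribed summands in the KK-type of a crossed
product by $\Z_6$ without changing the algebra acted on.
This failure of Smith theory, for orders which are not prime powers, is
familiar in topology from~\cite{CF}.

Section~\ref{Sec:Comm} contains the definitions and the easy direction
of the theorem.
Sections~\ref{Sec:Iso}, \ref{Sec:Model}, and~\ref{Sec:Act} treat the
three ingredients in turn.
We prove the classification in Section~\ref{Sec:Main}.
Section~\ref{Sec:Exs} gives examples, the minimality of the order~$6$,
and the relation with the Universal Coefficient Theorem.
Section~\ref{Sec:Qst} lists some questions which we leave open.

We write $\Z_n$ for $\Z / n \Z$, $K$ for the compact operators, and
$\JS$ for the Jiang-Su algebra, with tracial state $\ta_{\JS}$.
The unitization of $Y$ is $Y^+$, with canonical character $\ev$.
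The standard conditional expectation on a crossed product is $\EE$.
A {\emph{trace}} is a bounded positive tracial functional, and
$T_+ (A)$ is the cone of traces on $A$, with the weak* topology.
An isomorphism of such cones is an additive positively homogeneous
homeomorphism.
The notation $\ph \colon A \to M_{\I} (B)$ means that $\ph$ is a
homomorphism, not necessarily unital, to $M_k (B)$ for some finite~$k$.
Homomorphisms are extended to matrices entrywise, and traces by summing
over the diagonal.
Thus $\ta \circ \ph \in T_+ (A)$ for $\ta \in T_+ (B)$.
Kasparov products are written in the order of composition of maps.

\section{Commensurability and isogeny}\label{Sec:Comm}

In this section we define the two equivalence relations to be compared,
and show that one implies the other.
We also record an existence theorem for homomorphisms.

\begin{ntn}\label{ClassS}
Let $\cS$ be the class of finite simple separable unital nuclear
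$\JS$-stable C*-algebras.
It is closed under passing to matrix algebras and to nonzero unital
corners.
Every $A \in \cS$ has a tracial state, and its nonzero traces are
faithful.
A nonzero element of $K_0 (A)$ is the class of a projection if and only
if every nonzero trace is strictly positive on it
(Corollary~4.10 of~\cite{Ro}).
Using Theorem~2.2 of~\cite{TW}, we identify $A \otimes \JS$ with $A$ in
such a way that $\ta \otimes \ta_{\JS}$ corresponds to $\ta$ for all
$\ta \in T_+ (A)$.
\end{ntn}

\begin{dfn}\label{WTRP}
Let $\af$ be an action of a finite group $G$ on $A \in \cS$.
It has the {\emph{weak tracial Rokhlin property}} if for every finite set
$F \subset A$ and every $\ep > 0$ there are mutually orthogonal positive
contractions $a_g \in A$, for $g \in G$, such that:
\begin{itemize}
\item[(1)]
$\| \af_g (a_h) - a_{g h} \| < \ep$ for $g, h \in G$.
\item[(2)]
$\| a_g x - x a_g \| < \ep$ for $g \in G$ and $x \in F$.
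\item[(3)]
$\ta \big( 1 - \sum_{g} a_g \big) < \ep$ for every tracial state $\ta$.
\end{itemize}
We call $\af$ {\emph{admissible}} if, in addition,
$\ta \circ \af_g = \ta$ for all $\ta \in T_+ (A)$ and $g \in G$.
\end{dfn}

If $A$ has tracial rank zero, such an action has the tracial Rokhlin
property, by Theorem~1.9 of~\cite{Ph2}.
The extra condition is automatic if $A$ has a unique tracial state.
It also holds if the $\af_g$ are tracially approximately inner
(Lemma~11.4 of~\cite{Ph1}).

\begin{lem}\label{TrOnCP}
Let $\af$ be an admissible action of $G$ on $A \in \cS$.
Then $C^* (G, A, \af)$ is simple, and $\ta \mapsto \ta \circ \EE$ is an
isomorphism from $T_+ (A)$ to $T_+ (C^* (G, A, \af))$.
\end{lem}

\begin{proof}
Let $g \neq 1$.
If $\af_g = \Ad (v)$, take $F = \{ v \}$ and $\ep = \frac{1}{3}$.
Then $\| a_h - a_{g h} \| < \frac{2}{3}$ for all~$h$.
By orthogonality $\| \sum_h a_h \| < \frac{2}{3}$, contradicting~(3).
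So $\af_g$ is outer, and simplicity follows from Theorem~3.1
of~\cite{Ks}.

Let $\sm$ be a tracial state on the crossed product, let $u_g$ be the
canonical unitary, and let $x \in A$ be a contraction.
Take $F = \{ x \}$.
Then $\sm (x u_g)$ is within $\ep$ of
\[
\sum_{h \in G} \sm (a_h x u_g)
 = \sum_{h \in G} \sm \big( a_h^{1/2} x \af_g (a_h)^{1/2} u_g \big).
\]
As $\ep \to 0$, the distance from $a_h^{1/2} x \af_g (a_h)^{1/2}$ to
$x a_h^{1/2} a_{g h}^{1/2} = 0$ tends to zero.
So $\sm (x u_g) = 0$, that is, $\sm = \sm |_A \circ \EE$.
Conversely, $\ta \circ \EE$ is a trace because $\ta$ is invariant.
\end{proof}

The crossed product is in fact in $\cS$ (see Section~5 of~\cite{HO}).
This will be evident for the actions we construct.

\begin{dfn}\label{CommDfn}
{\emph{Commensurability}} is the equivalence relation on $\cS$ generated
by stable isomorphism and by the pairs $\big( A, \, C^* (G, A, \af) \big)$
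in which $G$ is a finite group and $\af$ is admissible.
\end{dfn}

\begin{dfn}\label{IsogDfn}
Let $A, B \in \cS$, and let $n$ be a positive integer.
An {\emph{isogeny of degree $n$}} between $A$ and $B$ is a pair of
homomorphisms $\ph \colon A \to M_{\I} (B)$ and
$\ps \colon B \to M_{\I} (A)$ such that
\[
\ta \circ \ps \circ \ph = n \ta
\andeqn
\sm \circ \ph \circ \ps = n \sm
\]
for all $\ta \in T_+ (A)$ and $\sm \in T_+ (B)$.
If there is an isogeny of some degree, we say that $A$ and $B$ are
{\emph{isogenous}}.
\end{dfn}

In this situation, $\sm \mapsto \sm \circ \ph$ is an isomorphism
$T_+ (B) \to T_+ (A)$.
Nothing is required of the KK-classes of $\ph$ and $\ps$.

\begin{lem}\label{Easy}
Commensurable algebras are isogenous.
\end{lem}

\begin{proof}
Isogenies can be composed, and their degrees multiply.
A stable isomorphism gives an isogeny of degree~$1$.
For $B = C^* (G, A, \af)$ with $\af$ admissible and $n = \card (G)$,
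let $\ph$ be the inclusion and let $\ps \colon B \to M_n (A)$ be the
regular representation.
The diagonal entries of $\ps (b)$ are the elements
$\af_g^{-1} (\EE (b))$.
So $\ta \circ \ps = n \, \ta \circ \EE$ for $\ta \in T_+ (A)$.
By Lemma~\ref{TrOnCP}, the pair $(\ph, \ps)$ is an isogeny of degree~$n$.
\end{proof}

The following is Corollary~C of~\cite{CGSTW}.

\begin{thm}\label{Exist}
Let $Y$ be a separable unital nuclear C*-algebra satisfying the Universal
Coefficient Theorem, and let $B \in \cS$.
Every morphism from the Elliott invariant of $Y$ to that of $B$ which
sends tracial states of $B$ to faithful tracial states of $Y$ is induced
by an injective unital homomorphism.
\end{thm}

In the proof of Theorem~\ref{Main}, we use this only for type~I algebras,
through the next lemma.

\begin{lem}\label{IntoZ}
Let $Y$ be a separable nuclear C*-algebra satisfying the Universal
Coefficient Theorem, and let $\mu$ be a faithful trace on $Y$ which
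vanishes on $K_0 (Y)$.
Then there is $\nu \colon Y \to M_{\I} (\JS)$ with
$\ta_{\JS} \circ \nu = \mu$.
Moreover, $Y^+$ embeds unitally in~$\JS$.
\end{lem}

\begin{proof}
Choose an integer $k > \| \mu \|$.
Then $k^{-1} \mu$ extends to a faithful tracial state on $Y^+$.
Together with $k \cdot \ev_* \colon K_0 (Y^+) \to \Z$ and the zero map
on $K_1$, it defines a morphism from the Elliott invariant of $Y^+$ to
that of $M_k (\JS)$.
Apply Theorem~\ref{Exist}.
For the last statement, rescale $\mu$ so that we can take $k = 1$.
\end{proof}

\section{An isomorphism criterion}\label{Sec:Iso}

In this section, we show that two algebras in $\cS$ are stably isomorphic
if a third algebra accounts, in a compatible way, for the KK-theory of
both.
The argument follows Section~3 of~\cite{Sc}, where the third algebra is
one of the two given ones.
A related criterion appears in~\cite{Ga}.

\begin{ntn}\label{SeqNtn}
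For $D \in \cS$, let $D_{\I} = l^{\I} (\N, D) / c_0 (\N, D)$, and let
$\io \colon D \to D_{\I}$ be the inclusion as constant sequences.
Let $I_D \subset D_{\I}$ be the ideal of sequences $(d_m)$ such that
$\ta (d_m^* d_m) \to 0$ uniformly over the tracial states.
This gives the trace kernel extension
\[
0 \longrightarrow I_D \stackrel{j}{\longrightarrow} D_{\I}
 \stackrel{q}{\longrightarrow} D^{\I} \longrightarrow 0.
\]
All traces on $D_{\I}$ factor through $q$, and $K_1 (D^{\I}) = 0$
(Propositions~6.3 and~6.7 of~\cite{CGSTW}).
In particular, $j_*$ is injective on $K_0$.
A function $\om \colon \N \to \N$ with $\om (m) \to \I$ defines, by
reindexing, an endomorphism $\om^*$ of $D_{\I}$.
For a nonseparable second variable, KK-theory is the direct limit over
its separable subalgebras.

Two homomorphisms $\ph, \ps \colon Y \to M_k (D_{\I})$
{\emph{agree on traces}} if $\rh \circ \ph = \rh \circ \ps$ for all
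$\rh \in T_+ (D_{\I})$.
\end{ntn}

The next lemma is Propositions~2.4 and~2.7 of~\cite{Sc}, except that we
need domains which are not simple and maps which are not unital.

\begin{lem}\label{Diff}
Let $D \in \cS$, let $Y$ be separable and nuclear, and let
$\ph, \ps \colon Y \to M_k (D_{\I})$ agree on traces.
Then there is a unitary $u \in M_k (D_{\I})$ such that
$q \circ \Ad (u) \circ \ph = q \circ \ps$.
The class
\[
\langle \ph, \ps \rangle \in KK (Y, I_D)
\]
of the Cuntz pair $(\Ad (u) \circ \ph, \, \ps)$ is independent of~$u$.
Moreover:
\begin{itemize}
\item[(1)]
$\langle \ph_1, \ph_2 \rangle + \langle \ph_2, \ph_3 \rangle
 = \langle \ph_1, \ph_3 \rangle$, and $\langle \ph, \ps \rangle = 0$ if
$\ph$ and $\ps$ are unitarily equivalent.
\item[(2)]
$j_* \langle \ph, \ps \rangle = [\ph] - [\ps]$.
\item[(3)]
$\langle \ph \circ \xi, \, \ps \circ \xi \rangle
 = \langle \ph, \ps \rangle [\xi]$ for $Y_0$ separable and nuclear and
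$\xi \colon Y_0 \to M_{\I} (Y)$.
\item[(4)]
The class is natural for the maps $\om^*$, and for the maps
$D_{\I} \to C_{\I}$ induced by unital homomorphisms $D \to C$ with
$C \in \cS$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing $D$ by $M_k (D)$ and $Y$ by $Y^+$, we may assume for the first
part that $k = 1$ and that the maps are unital.
We use three known facts.
Unital homomorphisms from a separable nuclear algebra to $D^{\I}$ which
agree on traces are unitarily equivalent (Theorem~A of~\cite{CETW}).
The relative commutant in $D^{\I}$ of a separable subalgebra has connected
unitary group (Proposition~2.1 of~\cite{CETW}).
Finally, $q$ maps the relative commutant of a separable subalgebra onto the
relative commutant of its image (\cite{KR}; see Proposition~1.1
of~\cite{Sc}).

The first two facts provide~$u$.
If $v$ is another choice, the last two provide a unitary $w$ which commutes
with $\ph (Y)$ and satisfies $q (w) = q (v^* u)$.
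The unitary $v w u^*$ is in $1 + I_D$ and conjugates
$\Ad (u) \circ \ph$ to $\Ad (v) \circ \ph$.
So the two Cuntz pairs have the same class.

Since we may use any suitable unitary, (1)--(4) follow from the
corresponding properties of Cuntz pairs.
For~(4), note that the maps in question send trace kernel ideals into
trace kernel ideals.
\end{proof}

\begin{thm}\label{Lifts}
Let $C, D \in \cS$.
All homomorphisms in the following statements are unital.
\begin{itemize}
\item[(1)]
Every continuous affine map from the tracial states of $D^{\I}$ to those of
$C$ is induced by a homomorphism $\te \colon C \to D^{\I}$.
\item[(2)]
Such a $\te$ lifts to a homomorphism $C \to D_{\I}$ if $[\te]$ lifts to an
element of $KK (C, D_{\I})$ which sends $[1]$ to $[1]$.
\item[(3)]
If $\ph, \ps \colon C \to D_{\I}$ agree on traces and
$\langle \ph, \ps \rangle = 0$, then $\ph$ and $\ps$ are unitarily
equivalent.
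\item[(4)]
Given $\ps \colon C \to D_{\I}$ and $z \in KK (C, I_D)$ with
$z_* [1] = 0$, there is $\ph \colon C \to D_{\I}$ which agrees with $\ps$
on traces and satisfies $\langle \ph, \ps \rangle = z$.
\item[(5)]
If $\ph \colon C \to D_{\I}$ is unitarily equivalent to $\om^* \circ \ph$
for all $\om$, then $\ph$ is unitarily equivalent to $\io \circ \Phi$ for
some $\Phi \colon C \to D$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (1)--(4) come from~\cite{CETW} and Section~7 of~\cite{CGSTW}, and are
Theorems~2.1, 2.2, and~2.5 of~\cite{Sc}.
(Part~(4) is stated there in $KL$; the last step of its proof gives the
equality in $KK$.)
Part~(5) is Theorem~4.3 of~\cite{Gb}.
\end{proof}

\begin{prp}\label{IsoCrit}
Let $C, D \in \cS$, and let $\gm \colon T_+ (D) \to T_+ (C)$ be an
isomorphism.
Let $P$ be a separable nuclear C*-algebra, and let
$\xi \colon P \to M_{\I} (C)$ and $\et \colon P \to M_{\I} (D)$ satisfy
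$\gm (\ta) \circ \xi = \ta \circ \et$ for all $\ta \in T_+ (D)$.
Suppose there are a separable C*-algebra $H$ and $x \in KK (H, P)$ such
that $[\xi] x$ and $[\et] x$ are both invertible.
Then $C$ and $D$ are stably isomorphic.
\end{prp}

\begin{proof}
Set
\[
s = x ([\xi] x)^{-1} \in KK (C, P) \andeqn \kp = [\et] s \in KK (C, D).
\]
Then $[\xi] s = 1$.
Evaluating traces on $s_* [1_C] \in K_0 (P)$ gives
$\ta (\kp_* [1_C]) = \gm (\ta) (1_C)$ for all $\ta \in T_+ (D)$.
So $\kp_* [1_C]$ is the class of a nonzero projection $p$ in some
$M_l (D)$.
Replace $D$ by $p M_l (D) p$, and transport $\et$ and $\gm$ by the Morita
equivalence.
Now $\kp_* [1_C] = [1_D]$, and $\gm$ preserves norms.
These conditions are symmetric in $C$ and $D$.
We show that they imply $C \cong D$.

Call a unital homomorphism $\ps \colon C \to D_{\I}$ {\emph{good}} if
$\rh \circ \ps = \gm (\rh \circ \io)$ for all $\rh \in T_+ (D_{\I})$.
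We first show that there is one.
By Theorem~\ref{Lifts}(1), there is a unital $\te \colon C \to D^{\I}$ with
the required behavior on traces.
Then $\te \circ \xi$ and $q \circ \io \circ \et$ agree on traces, so are
unitarily equivalent by Theorem~A of~\cite{CETW}, applied to $P^+$.
Therefore
\[
[\te] = [\te] [\xi] s = [q \circ \io] [\et] s = q_* ([\io] \kp).
\]
By Theorem~\ref{Lifts}(2), $\te$ has a unital lift $\ps$, and $\ps$ is
good.

For any good $\ph$, define
\[
c (\ph) = \langle \ph \circ \xi, \, \io \circ \et \rangle s
 \in KK (C, I_D).
\]
Parts~(1) and~(3) of Lemma~\ref{Diff} give
\begin{equation}\label{Eq:Affine}
c (\ph_1) - c (\ph_2) = \langle \ph_1, \ph_2 \rangle
\end{equation}
for good $\ph_1$ and $\ph_2$.
Part~(2) gives $j_* c (\ps) = [\ps] - [\io] \kp$, which kills $[1_C]$.
Since $j_*$ is injective on $K_0$, also $c (\ps)$ kills $[1_C]$.
So Theorem~\ref{Lifts}(4) and~(\ref{Eq:Affine}) provide a good $\ph$ with
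$c (\ph) = 0$.

For every $\om$ we have $\om^* \circ \io = \io$.
So $\om^* \circ \ph$ is good, and $c (\om^* \circ \ph) = 0$ by
Lemma~\ref{Diff}(4).
By~(\ref{Eq:Affine}) and Theorem~\ref{Lifts}(3), the maps $\om^* \circ \ph$
and $\ph$ are unitarily equivalent.
Theorem~\ref{Lifts}(5) now gives a unital homomorphism
$\Phi \colon C \to D$ which induces $\gm$ and satisfies
\[
\langle \io \circ \Phi \circ \xi, \, \io \circ \et \rangle x = 0.
\]
By symmetry, there is a unital homomorphism $\Psi \colon D \to C$ which
induces $\gm^{-1}$ and satisfies
\[
\langle \io \circ \Psi \circ \et, \, \io \circ \xi \rangle x = 0.
\]
Apply $\Psi$ to the first equation, using Lemma~\ref{Diff}(4), and add the
second.
The result is
$\langle \io \circ \Psi \circ \Phi, \, \io \rangle [\xi] x = 0$.
Since $[\xi] x$ is invertible, Theorem~\ref{Lifts}(3) shows that
$\Psi \circ \Phi$ is approximately unitarily equivalent to $\id_C$.
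Likewise, $\Phi \circ \Psi$ is approximately unitarily equivalent to
$\id_D$.
Elliott's intertwining argument gives $C \cong D$.
\end{proof}

We will use this result in the following form.

\begin{dfn}\label{EnlDfn}
Let $A, C \in \cS$, and let $Q$ be a separable nuclear C*-algebra.
We say that $C$ is an {\emph{enlargement of $A$ by $Q$}} if there are an
isomorphism $\ta \mapsto \ta_C$ from $T_+ (A)$ to $T_+ (C)$ and
homomorphisms
\[
\xi \colon A \oplus Q \to M_{\I} (C) \andeqn \pi \colon Q \to M_{\I} (A)
\]
such that $[\xi]$ is invertible and
$\ta_C (\xi (a, y)) = \ta (a) + \ta (\pi (y))$ for all $a \in A$,
$y \in Q$, and $\ta \in T_+ (A)$.
\end{dfn}

\begin{cor}\label{EnlUniq}
Let $C$ and $C'$ be enlargements of $A$ by $Q$ and $Q'$.
If $Q$ and $Q'$ are KK-equivalent, then $C$ and $C'$ are stably isomorphic.
\end{cor}

\begin{proof}
Let $\xi, \pi$ and $\xi', \pi'$ be as in the definition.
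On $P = A \oplus Q \oplus Q'$, consider the homomorphisms
\[
(a, y, y') \mapsto \xi (a, y) \oplus \xi |_A (\pi' (y'))
\andeqn
(a, y, y') \mapsto \xi' (a, y') \oplus \xi' |_A (\pi (y)).
\]
Their composites with $\ta_C$ and $\ta_{C'}$, respectively, both take the
value $\ta (a) + \ta (\pi (y)) + \ta (\pi' (y'))$ at $(a, y, y')$.

Let $u \in KK (Q, Q')$ be invertible.
Let $x \in KK (A \oplus Q, \, P)$ be the identity on $A$, and have
components $1$ and $u$ from $Q$ to $Q \oplus Q'$.
The products of the two homomorphisms with $x$ are
\[
[\xi] \left( \begin{array}{cc} 1 & [\pi'] u \\ 0 & 1 \end{array} \right)
\andeqn
[\xi'] \left( \begin{array}{cc} 1 & [\pi] \\ 0 & u \end{array} \right).
\]
Both are invertible, so Proposition~\ref{IsoCrit} applies.
\end{proof}

\section{Simple models for finite group actions}\label{Sec:Model}

In this section we replace an action on a nonsimple algebra by an
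admissible action on an algebra in $\cS$, keeping its equivariant
KK-theory and a prescribed set of traces.

Kumjian~\cite{Kj} obtains a simple algebra of a given KK-type as the
Toeplitz algebra of a correspondence on which the coefficient algebra acts
with infinite multiplicity.
The result is purely infinite.
Hilbert modules over $\JS$ can have arbitrarily small dimension, so we can
have infinitely many summands and still keep the total dimension finite.
We choose the dimensions so that induction of traces is a projection onto
the traces we want to keep.
The analysis of traces uses the method of Laca and Neshveyev~\cite{LN}.
For the use of an outer tensor factor to eliminate unwanted traces, compare
Section~8 of~\cite{MS}.

\begin{dfn}\label{WSum}
A map $\ld \colon T_+ (A) \to T_+ (Y)$ is a {\emph{weighted sum}} of the
homomorphisms $\te_1, \dots, \te_N \colon Y \to M_{\I} (A)$ if there are
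$w_1, \dots, w_N > 0$ such that
$\ld (\ta) = \sum_{k} w_k \, \ta \circ \te_k$ for all $\ta \in T_+ (A)$.
\end{dfn}

\begin{prp}\label{Model}
Let $G$ be a finite group, let $\af$ be an action of $G$ on a separable
unital nuclear C*-algebra $Y$, and let $A \in \cS$.
Let
\[
\ld \colon T_+ (A) \to T_+ (Y) \andeqn r \colon T_+ (Y) \to T_+ (A)
\]
be weighted sums of homomorphisms such that:
\begin{itemize}
\item[(1)]
$r \circ \ld = \id$.
\item[(2)]
$\ld (\ta)$ is faithful and $G$-invariant for every nonzero $\ta$.
\item[(3)]
The matrix entries of the ranges of the homomorphisms $A \to M_{\I} (Y)$
occurring in $r$ generate $Y$ as an ideal.
\end{itemize}
Then there are $E \in \cS$, an admissible action $\dt$ of $G$ on $E$ with
$C^* (G, E, \dt) \in \cS$, and an equivariant unital inclusion
$Y \subset E$ which is a $KK^G$-equivalence.
Moreover, each $\ld (\ta)$ extends to a unique trace $\ta_E$ on $E$, and
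$\ta \mapsto \ta_E$ is an isomorphism $T_+ (A) \to T_+ (E)$.
\end{prp}

By descent, the inclusion $C^* (G, Y, \af) \subset C^* (G, E, \dt)$ is then
also a KK-equivalence.

\begin{proof}
For $\sm \in T_+ (Y)$, let $\overline{\sm}$ be its average over $G$, and
set $L (\sm) = \ld (r (\overline{\sm}))$.
By~(1) and~(2), $L$ is idempotent and has the same range as $\ld$.
By~(1) and~(3), $L (\sm) = 0$ implies $\sm = 0$.
If $L (\sm) \leq \sm$, then $\sm - L (\sm)$ is a trace killed by~$L$.
Thus
\begin{equation}\label{Eq:Sub}
L (\sm) \leq \sm
\quad \Longleftrightarrow \quad L (\sm) = \sm
\quad \Longleftrightarrow \quad \sm \in \ld (T_+ (A)).
\end{equation}

The map $\ld \circ r$ is a weighted sum, with weights $w_1, \dots, w_N$, of
the composites $\te_1, \dots, \te_N \colon Y \to M_{\I} (Y)$ of the
homomorphisms occurring in $\ld$ with those occurring in~$r$.
Let $y \in Y$ be positive and nonzero.
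By~(2), one of the homomorphisms occurring in $\ld$ does not kill~$y$.
Since $A$ is simple, (3) now shows that the entries of
$\te_1 (y), \dots, \te_N (y)$ generate $Y$ as an ideal.

\smallskip

{\emph{The correspondence.}}
Let $\Lambda = G \times \{ 1, \dots, N \} \times \N$.
For $i = (g, k, l) \in \Lambda$, set
$\te_i = \af_g \circ \te_k \circ \af_g^{-1}$, with range in $M_{m (i)} (Y)$.
Choose $w_i \in (0, 1]$, independent of $g$, such that
$\sum_l w_{(g, k, l)} = w_k / \card (G)$.
By the invariance in~(2),
\[
L (\sm) = \sum_{i \in \Lambda} w_i \, \sm \circ \te_i.
\]
There is a unital copy of $C ([0, 1])$ in $\JS$ on which $\ta_{\JS}$ is
Lebesgue measure (Theorem~2.1 of~\cite{Ro}).
So there are positive contractions $h_i \in \JS$, independent of $g$, with
$\lim_{p \to \I} \ta_{\JS} (h_i^{1/p}) = w_i$, and there is a unitary
$v \in \JS$ with $\ta_{\JS} (v) = 0$.

Let $Z = \bigotimes_{m = 0}^{\I} \JS$, which is isomorphic to $\JS$, with
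tracial state $\ta_Z$.
We also write $Z = \JS \otimes Z$ by splitting off the factor $m = 0$.
Let $Y_0 = Y \otimes Z$, with $G$ acting trivially on~$Z$.
The traces on $Y_0$ are exactly the $\sm \otimes \ta_Z$ for
$\sm \in T_+ (Y)$.
Define
\[
b_i = \te_i (1) \otimes h_i \otimes 1 \in M_{m (i)} (Y_0), \qquad
X_i = \overline{b_i Y_0^{m (i)}}, \andeqn
X = \bigoplus_{i \in \Lambda} X_i.
\]
Let $y \otimes z \in Y_0$ act on the left of the Hilbert $Y_0$-module $X_i$
as $\te_i (y) \otimes 1 \otimes z$.
This operator commutes with $b_i$, so we get a unital left action on~$X$.
The maps $X_{(g', k, l)} \to X_{(g g', k, l)}$ given by applying
$\af_g \otimes \id_Z$ to each entry make $X$ a countably generated
$G$-equivariant correspondence.

Let $\cT$ be its Toeplitz algebra~\cite{Pm}, with creation operators
$s_{\zt}$ for $\zt \in X^{\otimes k}$.
It is separable, unital, and nuclear (Theorem~4.6.25 of~\cite{BO}).
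The inclusion $Y_0 \subset \cT$ is a $KK^G$-equivalence, by Theorem~4.4 and
Remark~4.10 of~\cite{Pm}.

Let $v_m \in Z$ be the copy of $v$ in the $m$-th tensor factor.
The left action shifts the tensor factors of $Z$ by one place.
Approximating by vectors whose entries involve only finitely many factors,
we get
\begin{equation}\label{Eq:Shift}
\lim_{m \to \I} \| v_m \zt - \zt v_{m + k} \| = 0
\qquad {\mbox{for $\zt \in X^{\otimes k}$}}.
\end{equation}

\smallskip

{\emph{Simplicity.}}
Every ideal of $Y_0$ has the form $I \otimes Z$.
If $y \in I$ is positive and nonzero, then
$\langle X, \, (y \otimes 1) X \rangle$ contains the entries of
$\te_i (y) \otimes h_i^2 \otimes 1$ for all $i$, and these generate $Y_0$
as an ideal.
It follows that $X$ is full, that the left action is injective, and that
$X$ is minimal: no proper nonzero ideal $I_0 \subset Y_0$ satisfies
$\langle X, I_0 X \rangle \subset I_0$.

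Also, $X$ is nonperiodic: for $k \geq 1$, the correspondence
$X^{\otimes k}$ is not isomorphic to~$Y_0$.
Otherwise it contains a central vector $\zt$ with
$\langle \zt, \zt \rangle = 1$, and~(\ref{Eq:Shift}) gives
$\| v_m - v_{m + k} \| \to 0$, which is false.
By Theorem~3.9 of~\cite{Sw}, the Cuntz-Pimsner algebra of a full minimal
nonperiodic correspondence over a unital algebra is simple.

The norm of the operator by which an element of $Y_0$ acts on
$X_{(g, k, l)}$ is independent of~$l$.
So no nonzero element acts on $X$ as a compact operator, and the
Cuntz-Pimsner algebra of $X$ is equal to~$\cT$.
Thus $\cT$ is simple.

\smallskip

{\emph{Traces.}}
We recall Theorem~1.1 and Proposition~1.2 of~\cite{LN}.
A trace $\sm_0$ on $Y_0$ induces a tracial weight $\Tr$ on the adjointable
operators on any Hilbert $Y_0$-module.
For $a \geq 0$, the number $\Tr (a)$ is the supremum of
$\sum_{l} \sm_0 (\langle \zt_l, a \zt_l \rangle)$ over the finite families
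for which the operator $\sum_l \zt_l \langle \zt_l, \cdot \, \rangle$ is at
most~$1$.
It is also the limit of these sums along any approximate identity of this
form for the compact operators.
Induction through a tensor product of correspondences can be done in
stages.

Take $\sm_0 = \sm \otimes \ta_Z$, and use the columns of the elements
$b_i^{1 / (2 p)}$.
We find that on $X$,
\begin{equation}\label{Eq:Ind}
\Tr (y \otimes z)
 = \sum_{i \in \Lambda} w_i \, \sm (\te_i (y)) \, \ta_Z (z)
 = (L (\sm) \otimes \ta_Z) (y \otimes z).
\end{equation}

Now let $\rh$ be a trace on $\cT$, with restriction
$\sm_0 = \sm \otimes \ta_Z$ to~$Y_0$.
For a finite family in $X$ as above we have
$\sum_l s_{\zt_l} s_{\zt_l}^* \leq 1$.
So for positive $a \in Y_0$,
\[
\sum_l \sm_0 (\langle \zt_l, a \zt_l \rangle)
 = \sum_l \rh \big( a^{1/2} s_{\zt_l} s_{\zt_l}^* a^{1/2} \big)
 \leq \sm_0 (a).
\]
By~(\ref{Eq:Ind}) and~(\ref{Eq:Sub}), $\sm$ is in the range of~$\ld$.

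We claim that $\sm$ determines $\rh$.
Let $k \geq 1$ and $\zt \in X^{\otimes k}$.
By~(\ref{Eq:Shift}),
\[
\rh (s_{\zt}) = \lim_{m \to \I} \rh (v_m s_{\zt} v_m^*)
 = \lim_{m \to \I} \rh (s_{\zt} v_{m + k} v_m^*).
\]
The unitaries $v_{m + k} v_m^*$ are pairwise orthogonal in
$L^2 (\cT, \rh)$, so this limit is zero by Bessel's inequality.
Therefore $\rh (s_{\zt} s_{\zt'}^*) = \rh (s_{\zt'}^* s_{\zt})$ is zero if
$\zt$ and $\zt'$ are in different tensor powers of $X$, and is
$\sm_0 (\langle \zt', \zt \rangle)$ if they are in the same one.
These elements span a dense subspace of $\cT$, so the claim follows.

Conversely, let $\sm$ be in the range of $\ld$, and set
$\sm_0 = \sm \otimes \ta_Z$.
Let $\Tr$ be the induced weight for the Fock module
$\bigoplus_{k \geq 0} X^{\otimes k}$, and let $e_k$ be the projection onto
$X^{\otimes k}$.
Since $L (\sm) = \sm$, induction in stages and~(\ref{Eq:Ind}) give
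$\Tr (e_k a) = \sm_0 (a)$ for $a \in Y_0$.
In particular, $\Tr (e_k) = \sm (1)$ is finite.
For $0 < t < 1$, the formula
\[
\rh_t (x) = (1 - t) \sum_{k = 0}^{\I} t^k \, \Tr (e_k x e_k)
\]
therefore defines a positive functional on $\cT$ which extends $\sm_0$.
For $a \in Y_0$ and $\zt \in X$ we have $e_k a = a e_k$,
$e_{k + 1} s_{\zt} = s_{\zt} e_k$, and $e_0 s_{\zt} = 0$.
Hence
\[
\rh_t (a x) = \rh_t (x a) \andeqn \rh_t (s_{\zt} x) = t \rh_t (x s_{\zt})
\]
for $x \in \cT$.
Any weak* limit point as $t \to 1$ is thus a trace extending $\sm_0$.

We have shown that restriction is a bijection from $T_+ (\cT)$ to
$\ld (T_+ (A))$.
It is a homeomorphism, because it is continuous and preserves norms, and
the tracial state space is compact.
By~(1), $\ld$ is a homeomorphism onto its range.

\smallskip

{\emph{The action.}}
Let $S = \bigotimes_{g \in G} \JS$, with $G$ acting by translation of the
factors.
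The unital inclusion $\C \to S$ is a $KK^G$-equivalence, because
$\C \to \JS$ is a KK-equivalence and the tensor power over $G$ defines a
functor from $KK$ to $KK^G$.
(See Section~2 of~\cite{CEKN}; the idea is due to Izumi.)
The action on $S$ has the weak tracial Rokhlin property.
For the full permutation group this is Example~5.10 of~\cite{HO} (also see
Theorem~3.10 of~\cite{AGJP}), and one passes to the subgroup $G$ by summing
the Rokhlin elements over a set of coset representatives.

Set $E = \cT \otimes S \otimes \JS$, with the tensor product action, trivial
on the last factor.
Since $S \otimes \JS$ has a unique tracial state, restriction identifies
$T_+ (E)$ with $T_+ (\cT)$.
Thus $E \in \cS$, its traces are as stated, and $Y \subset E$ is a
$KK^G$-equivalence.
Rokhlin elements in $S$ serve as Rokhlin elements in~$E$.
Every trace on $E$ is invariant, since it is determined by its restriction
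to $Y$, which is invariant.
So the action is admissible.
The crossed product has $\JS$ as a tensor factor, so is in $\cS$ by
Lemma~\ref{TrOnCP}.
\end{proof}

\section{Actions of $\Z_6$ and of $\Z_n$}\label{Sec:Act}

In this section we construct the actions needed for the main theorem.
An action of $\Z_6$ on $A$ will add to $A$ infinitely many copies of both
$A$ and $B$, in the sense of KK-theory.
An action of $\Z_n$ will then turn such an enlargement of $B$ into one
of~$A$.

\begin{ntn}\label{WNtn}
Let $W$ be the direct sum of countably many copies of
$C_0 (\R) \oplus C_0 (\R^2)$.
Both $K_0 (W)$ and $K_1 (W)$ are free of countably infinite rank.
By~\cite{RS}, any separable type~I algebra with these K-groups is
KK-equivalent to~$W$.
This applies in particular to $\C^k \oplus W^l$ for $k \geq 0$ and
$l \geq 1$.
All traces on $W$ vanish on $K_0 (W)$, since the spectrum of $W$ has no
nonempty compact open subsets.
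\end{ntn}

\begin{lem}\label{Acyclic}
There is a separable subhomogeneous C*-algebra $J$ with an action of $\Z_6$
such that $J$ is KK-equivalent to $0$ and $C^* (\Z_6, J)$ is KK-equivalent
to~$W$.
\end{lem}

\begin{proof}
Let $t$ be a faithful character of $\Z_6$, so that the representation ring
is $R = \Z [t] / (t^6 - 1)$.
Let $\Z_6$ act trivially on $C_0 (\R)$, and on $C_0 (\R, M_3)$ by
conjugation by the representation $1 \oplus t \oplus t^2$.
Let $J_1$ be the mapping cone of the equivariant homomorphism
\[
\chi \colon C_0 (\R) \to C_0 (\R, M_3), \qquad
\chi (f) (x) = \diag \big( f (x), \, f (- x), \, f (x) \big).
\]
Both algebras have $K_1 = \Z$ and equivariant $K_1$ equal to $R$, and their
ordinary and equivariant $K_0$-groups vanish.
On equivariant K-theory, $\chi$ is multiplication by $1 - t + t^2$.
On ordinary K-theory it is multiplication by $1$, so $K_* (J_1) = 0$.
Since $1 - t + t^2$ is a monic divisor of $t^6 - 1$, multiplication by it
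on $R$ has kernel and cokernel isomorphic to $\Z^2$.
So both K-groups of $C^* (\Z_6, J_1)$ are $\Z^2$.

Let $J$ be the direct sum of countably many copies of $J_1$.
Both $J$ and its crossed product are subhomogeneous, so the result follows
from~\cite{RS}.
\end{proof}

\begin{prp}\label{Six}
Let $A, B \in \cS$ be isogenous.
Then there is an admissible action $\af$ of $\Z_6$ on $A$ such that
$C^* (\Z_6, A, \af)$ is an enlargement of $A$ by an algebra KK-equivalent to
$(A \oplus B) \otimes W$.
\end{prp}

\begin{proof}
Let $(\ph, \ps)$ be an isogeny of degree $n$, with $\ph (A) \subset M_k (B)$,
and set $B_0 = \ph (1) M_k (B) \ph (1)$.
Let $J$ be as in Lemma~\ref{Acyclic}.
It has a faithful trace, so by Lemma~\ref{IntoZ} there is a unital embedding
$\nu \colon J^+ \to \JS$.
Let $\mu$ be the average of $\ta_{\JS} \circ \nu$ over $\Z_6$.
Define
\[
Y = \big\{ (x, y) \in (A \otimes J^+) \oplus (B_0 \otimes J^+) \colon
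 (\ph \otimes \ev) (x) = (\id \otimes \ev) (y) \big\},
\]
with $\Z_6$ acting only on~$J$.
There is an equivariant exact sequence
\begin{equation}\label{Eq:Split}
0 \longrightarrow (A \oplus B_0) \otimes J \longrightarrow Y
 \longrightarrow A \longrightarrow 0,
\end{equation}
split by the unital equivariant homomorphism
$i (a) = (a \otimes 1, \, \ph (a) \otimes 1)$.
Set $r (\sm) = \sm \circ i$ and
\[
\ld (\ta) (x, y) = \frac{1}{2} (\ta \otimes \mu) (x)
 + \frac{1}{2 n} \big( (\ta \circ \ps) \otimes \mu \big) (y).
\]
Since $A \otimes \JS = A$, the map $\ld$ is a weighted sum of homomorphisms,
obtained by tensoring $\id_A$ and $\ps$ with the six translates of~$\nu$.
The trace $\ld (\ta)$ is invariant, and is faithful if $\ta \neq 0$.
The relation $\ta \circ \ps \circ \ph = n \ta$ gives $r \circ \ld = \id$.
So Proposition~\ref{Model} applies, giving $E$ and~$\dt$.

The ideal in~(\ref{Eq:Split}) is KK-equivalent to $0$.
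Thus $i$, as a unital embedding of $A$ in $E$, is invertible in KK-theory
and on traces.
By Theorem~A of~\cite{Sc}, this implies $E \cong A$.
Let $\af$ be the action on $A$ corresponding to~$\dt$.

It remains to examine $C = C^* (\Z_6, E, \dt)$.
Set $\ta_C = 6 \, \ta_E \circ \EE$ for $\ta \in T_+ (A)$.
By Lemma~\ref{TrOnCP}, this defines an isomorphism $T_+ (A) \to T_+ (C)$.
Write $V = C^* (\Z_6, J)$.
The crossed product of~(\ref{Eq:Split}) is a split extension of
$A \otimes C^* (\Z_6) = A^6$ by $(A \oplus B_0) \otimes V$.
Placing the splitting and the ideal in the two diagonal corners gives a
homomorphism
\[
\xi \colon A^6 \oplus (A \otimes V) \oplus (B_0 \otimes V)
 \longrightarrow M_2 (C^* (\Z_6, Y)) \subset M_2 (C)
\]
whose KK-class is invertible.
Write its domain as $A \oplus Q$, with
\[
Q = A^5 \oplus (A \otimes V) \oplus (B_0 \otimes V).
\]
By Lemma~\ref{Acyclic} and Notation~\ref{WNtn}, $Q$ is KK-equivalent to
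$(A \oplus B) \otimes W$.

Let $\mu_V = \mu |_J \circ \EE$, a faithful trace on~$V$.
The trace $\ta_C \circ \xi$ is equal to $\ta$ on each of the six copies of
$A$, and on the other two summands it is
\[
\ta \otimes 3 \mu_V \andeqn (\ta \circ \ps) \otimes \tfrac{3}{n} \mu_V.
\]
Now $6 \mu_V$ is the composite of $\mu$ with the regular representation
$V \to M_6 (J)$, and $K_0 (J) = 0$.
So $\mu_V$ vanishes on $K_0 (V)$.
Lemma~\ref{IntoZ} provides $\nu_1, \nu_2 \colon V \to M_{\I} (\JS)$ with
$\ta_{\JS} \circ \nu_1 = 3 \mu_V$ and
$\ta_{\JS} \circ \nu_2 = \frac{3}{n} \mu_V$.
Let $\pi \colon Q \to M_{\I} (A)$ be the direct sum of five copies of
$\id_A$, of $\id_A \otimes \nu_1$, and of $\ps \otimes \nu_2$.
Then the conditions of Definition~\ref{EnlDfn} hold.
\end{proof}

The next construction uses one fixed point, carrying $A$, and one free
orbit, carrying~$B$.
On passing to the crossed product, the weight of the free orbit relative to
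that of the fixed point is multiplied by~$n$.

\begin{prp}\label{Middle}
Let $A, B \in \cS$ admit an isogeny of degree~$n$.
Then there are $E \in \cS$ and an admissible action $\dt$ of $\Z_n$ on $E$
such that $E$ is an enlargement of $B$, and $C^* (\Z_n, E, \dt)$ is an
enlargement of $A$, in both cases by an algebra KK-equivalent to
$(A \oplus B) \otimes W$.
\end{prp}

\begin{proof}
Let $(\ph, \ps)$ be the isogeny.
Let $\Z_n$ act on $Y_1 = A \oplus B^n$ trivially on $A$ and by cyclic
permutation of the copies of~$B$.
The crossed product is $Y_2 = A^n \oplus M_n (B)$.
Define $\pi_1 \colon Y_1 \to M_{\I} (B)$ and
$\pi_2 \colon Y_2 \to M_{\I} (A)$ by
\begin{align*}
\pi_1 (a, b_1, \dots, b_n) & = \ph (a) \oplus b_1 \oplus \cdots \oplus b_n,
\\
\pi_2 (a_1, \dots, a_n, b) & = a_1 \oplus \cdots \oplus a_n \oplus \ps (b).
\end{align*}
For $\ta \in T_+ (B)$, the trace $\ta \circ \pi_1$ is invariant, and
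\begin{equation}\label{Eq:Two}
n \, \ta \circ \pi_1 \circ \EE = (\ta \circ \ph) \circ \pi_2.
\end{equation}
Indeed, both sides are $\ta \circ \ph$ on each copy of $A$, and on $M_n (B)$
both are $n \ta = \ta \circ \ph \circ \ps$.

By Lemma~\ref{IntoZ}, there is a unital embedding $\nu \colon W^+ \to \JS$.
Let $Y = Y_1 \otimes W^+$, with the trivial action on $W^+$.
Let $i_0 \colon A \to Y$ and $i_1, \dots, i_n \colon B \to Y$ be the
inclusions of the summands of $Y_1 \otimes 1$.
For $\ta \in T_+ (B)$ and $\sm \in T_+ (Y)$, set
\[
\ld (\ta) = \ta \circ (\pi_1 \otimes \nu)
\andeqn
r (\sm) = \frac{1}{n + 1} \left( \frac{1}{n} \, \sm \circ i_0 \circ \ps
 + \sum_{k = 1}^n \sm \circ i_k \right).
\]
Then $r (\ld (\ta)) = \ta$, and Conditions~(2) and~(3) of
Proposition~\ref{Model} are clear.
Apply that proposition with $B$ in place of $A$, getting $E$ and~$\dt$.

The homomorphism
\[
Y_1 \oplus (Y_1 \otimes W) \longrightarrow M_2 (Y) \subset M_2 (E),
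\qquad (y, z) \mapsto \diag (y \otimes 1, \, z),
\]
has invertible KK-class.
Its composite with $\ta_E$ is the composite of $\ta$ with
$\pi_1 \oplus (\pi_1 \otimes \nu)$.
Since $\pi_1$ is a corner inclusion on the first copy of $B$, this shows
that $E$ is an enlargement of $B$ by
$A \oplus B^{n - 1} \oplus (Y_1 \otimes W)$.

Let $C = C^* (\Z_n, E, \dt)$.
The crossed product of $Y$ is $Y_2 \otimes W^+$, so in the same way we get
a homomorphism $Y_2 \oplus (Y_2 \otimes W) \to M_2 (C)$ with invertible
KK-class.
Every trace on $A$ is $\ta \circ \ph$ for a unique $\ta \in T_+ (B)$.
Assign to it the trace $n \, \ta_E \circ \EE$ on~$C$.
By Lemma~\ref{TrOnCP}, this is an isomorphism $T_+ (A) \to T_+ (C)$.
By~(\ref{Eq:Two}), the resulting trace on $Y_2 \oplus (Y_2 \otimes W)$ is the
composite of $\ta \circ \ph$ with $\pi_2 \oplus (\pi_2 \otimes \nu)$.
So $C$ is an enlargement of $A$ by
$A^{n - 1} \oplus M_n (B) \oplus (Y_2 \otimes W)$.

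By Notation~\ref{WNtn}, both of the algebras by which we have enlarged are
KK-equivalent to $(A \oplus B) \otimes W$.
\end{proof}

\section{Classification up to commensurability}\label{Sec:Main}

In this section we combine the results of the previous three sections, and
then express the outcome in terms of the Elliott invariant.

\begin{thm}\label{Main}
Let $A$ and $B$ be finite simple separable unital nuclear $\JS$-stable
C*-algebras.
Then the following are equivalent:
\begin{itemize}
\item[(1)]
$A$ and $B$ are commensurable.
\item[(2)]
$A$ and $B$ are isogenous.
\item[(3)]
There are admissible actions $\af$ and $\bt$ of $\Z_6$ on $A$ and $B$, a
positive integer $n$, and an admissible action $\dt$ of $\Z_n$ on an algebra
$E \in \cS$, such that
\[
C^* (\Z_6, B, \bt) \otimes K \cong E \otimes K
\]
and
\[
C^* (\Z_n, E, \dt) \otimes K \cong C^* (\Z_6, A, \af) \otimes K.
\]
\end{itemize}
In~(3), one can take $n$ to be the degree of any isogeny between $A$
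and~$B$.
In particular, if there is an isogeny of degree $1$, then $\af$ and $\bt$
can be chosen so that $C^* (\Z_6, A, \af)$ and $C^* (\Z_6, B, \bt)$ are
stably isomorphic.
\end{thm}

\begin{proof}
That (3) implies (1) is immediate, and that (1) implies (2) is
Lemma~\ref{Easy}.

Suppose there is an isogeny of degree~$n$.
Proposition~\ref{Six} provides $\af$ and, with the roles of $A$ and $B$
exchanged, also~$\bt$.
Proposition~\ref{Middle} provides $E$ and~$\dt$.
Then $C^* (\Z_6, B, \bt)$ and $E$ are enlargements of $B$, while
$C^* (\Z_n, E, \dt)$ and $C^* (\Z_6, A, \af)$ are enlargements of~$A$.
All four are enlargements by algebras KK-equivalent to
$(A \oplus B) \otimes W$.
Corollary~\ref{EnlUniq} gives both isomorphisms.
\end{proof}

\begin{rmk}\label{TRZero}
Suppose that $A$ and $B$ have tracial rank zero.
Then $\af$ and $\bt$ have the tracial Rokhlin property, by Theorem~1.9
of~\cite{Ph2}.
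Their crossed products have tracial rank zero, by Theorem~2.7 of~\cite{Ph1}.
Hence $E$ has tracial rank zero, and $\dt$ has the tracial Rokhlin property
as well.
So in this case the whole chain stays within the setting of~\cite{Ph1}.
\end{rmk}

\begin{cor}\label{MainUCT}
Let $A, B \in \cS$ satisfy the Universal Coefficient Theorem.
Then $A$ and $B$ are commensurable if and only if there are an isomorphism
$\gm \colon T_+ (B) \to T_+ (A)$, a positive integer $n$, and group
homomorphisms
\[
f \colon K_0 (A) \to K_0 (B) \andeqn g \colon K_0 (B) \to K_0 (A)
\]
such that for all $\ta \in T_+ (B)$, $x \in K_0 (A)$, and $y \in K_0 (B)$,
\[
\ta (f (x)) = \gm (\ta) (x) \andeqn \gm (\ta) (g (y)) = n \, \ta (y).
\]
In this case there is an isogeny of degree~$n$.
\end{cor}

\begin{proof}
An isogeny gives such data, with $f = \ph_*$, $g = \ps_*$, and
$\gm (\ta) = \ta \circ \ph$.

Conversely, since the orders are determined by traces, $f$ is positive and
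$f ([1])$ is the class of a nonzero projection $p \in M_k (B)$.
The maps $f$ and $\gm$, together with the zero map on $K_1$, form a morphism
from the Elliott invariant of $A$ to that of $p M_k (B) p$.
Theorem~\ref{Exist} gives $\ph \colon A \to M_k (B)$ with
$\ta \circ \ph = \gm (\ta)$ for all~$\ta$.
In the same way, $g$ and $n \gm^{-1}$ give $\ps \colon B \to M_{\I} (A)$.
Then $(\ph, \ps)$ is an isogeny of degree $n$, and Theorem~\ref{Main}
applies.
\end{proof}

\begin{cor}\label{FinGen}
Let $A, B \in \cS$ satisfy the Universal Coefficient Theorem and have unique
tracial states $\ta_A$ and $\ta_B$.
Suppose that the subgroups $\Gamma_A = \ta_A (K_0 (A))$ and
$\Gamma_B = \ta_B (K_0 (B))$ of $\R$ are finitely generated.
Then $A$ and $B$ are commensurable if and only if
$c \, \Q \Gamma_A = \Q \Gamma_B$ for some $c > 0$.
If $c \, \Gamma_A = \Gamma_B$ for some $c > 0$, then $A$ and $B$ have
admissible actions of $\Z_6$ with stably isomorphic crossed products.
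\end{cor}

\begin{proof}
The map $\gm$ of Corollary~\ref{MainUCT} is given by
$\gm (\ta_B) = c \, \ta_A$ for some $c > 0$.
The groups $\Gamma_A$ and $\Gamma_B$ are free, so the surjections from the
$K_0$-groups onto them split.
Therefore $f$ and $g$ exist exactly when
$n \Gamma_B \subset c \, \Gamma_A \subset \Gamma_B$.
By finite generation, there are $c$ and $n$ with this property if and only
if the rational spans are proportional.
If $c \, \Gamma_A = \Gamma_B$, we can take $n = 1$.
\end{proof}

\section{Examples}\label{Sec:Exs}

In this section we apply the classification to some familiar algebras, and
show that the group $\Z_6$ can't be replaced by a smaller one.
We end with a consequence of the construction for the Universal Coefficient
Theorem.

\begin{exa}\label{Tori}
Let $\te$ be a nondegenerate skew symmetric real $d \times d$ matrix.
The noncommutative torus $A_{\te}$ is a simple AT~algebra with real rank
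zero and a unique tracial state~\cite{Ph1}.
So it is in $\cS$ and satisfies the Universal Coefficient Theorem.
By~\cite{El}, the range of the trace on $K_0 (A_{\te})$ is generated by $1$
and the Pfaffians of the principal submatrices of $\te$ of even size.
Let $V_{\te} \subset \R$ be their rational span.
By Corollary~\ref{FinGen}, two simple noncommutative toruses $A_{\te}$ and
$A_{\te'}$, possibly of different dimensions, are commensurable if and only
if $V_{\te'} = c V_{\te}$ for some $c > 0$.

The chains constructed in Sections~6 and~7 of~\cite{Ph1} join $\te$ to
$M^{\mathrm{t}} \te M$ for $M \in {\mathrm{GL}}_d (\Q)$, and are a special
case.
For irrational rotation algebras, the criterion says that the two rotation
numbers are in the same orbit of the fractional linear action of
${\mathrm{GL}}_2 (\Q)$.
\end{exa}

\begin{exa}\label{NoKOne}
Let $A$ be an infinite dimensional simple unital AT~algebra with real rank
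zero, and let $B$ be the AF~algebra with the same scaled ordered
$K_0$-group.
Corollary~\ref{MainUCT} applies with $f = g = \id$ and $n = 1$.
So $A$ and $B$ have actions of $\Z_6$ with the tracial Rokhlin property
whose crossed products are stably isomorphic.

Similarly, suppose that $A \in \cS$ satisfies the Universal Coefficient
Theorem and has a unique tracial state, whose range on $K_0 (A)$ is cyclic.
Whatever the K-groups of $A$ may be, $A$ and $\JS$ have admissible actions
of $\Z_6$ with stably isomorphic crossed products.
\end{exa}

\begin{exa}\label{NotVAF}
With $p$ running through the primes, the quotient
$\prod_p \Z_p / \bigoplus_p \Z_p$ is a rational vector space.
Let $H \subset \prod_p \Z_p$ be the inverse image of the line spanned by
$(1, 1, \dots)$.
There is an exact sequence
\[
0 \longrightarrow {\textstyle{\bigoplus_p}} \Z_p \longrightarrow H
 \stackrel{\rh}{\longrightarrow} \Q \longrightarrow 0.
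\]
Give $H$ the strict order from~$\rh$.
By Theorem~4.20 of~\cite{EG}, there is a simple unital AH~algebra $A$ with
no dimension growth and real rank zero, hence with tracial rank zero, such
that $K_0 (A) = H$.

We claim that $A$ is not commensurable with any $B \in \cS$ whose
$K_0$-group is torsion free, and in particular not with any AF or
AT~algebra.
Otherwise there is an isogeny $(\ph, \ps)$, of degree $n$ say.
The endomorphism $h = \ps_* \circ \ph_*$ of $H$ kills torsion, so factors
through~$\Q$.
Since $\prod_p \Z_p$ has no nonzero divisible subgroup, $h = 0$.
This contradicts $\rh \circ h = n \rh$.
\end{exa}

\begin{prp}\label{Sharp}
There are $A, B \in \cS$ admitting an isogeny of degree $1$ such that, if
$G$ is any group of order less than $6$, no crossed product of $A$ by $G$ is
stably isomorphic to a crossed product of $B$ by~$G$.
\end{prp}

\begin{proof}
Let $A$ be the UHF algebra with $K_0 (A) = \Q$.
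Let $B$ be the simple unital AT~algebra with real rank zero which has the
same scaled ordered $K_0$-group and $K_1 (B) = \Z$.
Corollary~\ref{MainUCT} gives an isogeny of degree~$1$.
For every prime $p$ we have $K_* (A; \Z_p) = 0$ and $K_* (B; \Z_p) \neq 0$.

A group of order less than $6$ is a product of cyclic $p$-groups for a single
prime~$p$.
So it suffices to show that if $m$ is a power of $p$, and $\af$ is an
automorphism of a C*-algebra $Y$ with $\af^m = \id$, then
$K_* (Y; \Z_p) = 0$ if and only if
$M = K_* (C^* (\Z_m, Y, \af); \, \Z_p)$ is zero.
This is a standard argument; compare Section~4 of~\cite{Iz}.

Suppose $K_* (Y; \Z_p) = 0$.
By the Pimsner-Voiculescu sequence, the same holds for $C^* (\Z, Y, \af)$.
This algebra is the mapping torus of the generator $\widehat{\af}$ of the
dual action on $C^* (\Z_m, Y, \af)$ (Section~10.3 of~\cite{Bl2}).
So $1 - \widehat{\af}_*$ is bijective on~$M$.
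But $p^2 M = 0$ and $(1 - \widehat{\af}_*)^m M \subset p M$, so
$1 - \widehat{\af}_*$ is nilpotent.
Thus $M = 0$.
The converse follows by Takai duality.
\end{proof}

In Lemma~9.9 of~\cite{Ph1}, the Universal Coefficient Theorem is checked for
the crossed product of an irrational rotation algebra by one particular
action of~$\Z_6$.
Doing this for all actions with the tracial Rokhlin property would settle
the general problem.
The following is an analog, for finite unital algebras, of results
of~\cite{BS1, BS2}.
It applies to $\JS$ and to every simple noncommutative torus.

\begin{prp}\label{UCT}
Let $A \in \cS$ satisfy the Universal Coefficient Theorem, and suppose that
$\Z$ is a direct summand of $K_0 (A)$.
If $C^* (\Z_6, A, \af)$ satisfies the Universal Coefficient Theorem for every
admissible action $\af$, then so does every separable nuclear C*-algebra.
\end{prp}

\begin{proof}
Let $N_0$ be separable and nuclear.
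We first make a reduction which goes back to~\cite{Dd}.
The suspension of $N_0$ is quasidiagonal by Voiculescu's theorem (see
Section~7.3 of~\cite{BO}), so embeds in a quotient
$\prod_m M_{k (m)} / \bigoplus_m M_{k (m)}$.
Its inverse image $N \subset \prod_m M_{k (m)}$ is separable and nuclear and
has a faithful trace.
By~\cite{RS}, it suffices to prove the Universal Coefficient Theorem for~$N$.

Let $J$ be as in Lemma~\ref{Acyclic}.
Then $N \otimes J$ is KK-equivalent to $0$ and has a faithful trace.
So Lemma~\ref{IntoZ} gives a unital embedding
$\nu \colon (N \otimes J)^+ \to \JS$.
Let $\mu$ be the average of $\ta_{\JS} \circ \nu$ over $\Z_6$.
Apply Proposition~\ref{Model} with $Y = A \otimes (N \otimes J)^+$, with
$\ld (\ta) = \ta \otimes \mu$, and with $r$ being restriction to~$A$.
As in the proof of Proposition~\ref{Six}, the resulting algebra $E$ is
isomorphic to~$A$.
Its crossed product is KK-equivalent to
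$A^6 \oplus (A \otimes N \otimes W)$.
In KK-theory, $\C$ is a direct summand of $A \otimes W$, so $N$ is a direct
summand of the crossed product.
The Universal Coefficient Theorem passes to direct summands.
\end{proof}

\section{Questions}\label{Sec:Qst}

In this section we state three questions which our methods do not answer.

We have required the actions to fix all traces.
An action with the weak tracial Rokhlin property which moves traces changes
the trace simplex, so dropping this requirement gives a strictly coarser
relation.

\begin{qst}
Is there a useful complete invariant for the equivalence relation on $\cS$
generated by stable isomorphism and crossed products by all finite group
actions with the weak tracial Rokhlin property?
\end{qst}

Units are used in Sections~\ref{Sec:Iso} and~\ref{Sec:Model}, but the
definition of an isogeny makes sense for densely defined traces.

\begin{qst}
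Does Theorem~\ref{Main} extend to stably projectionless simple separable
nuclear $\JS$-stable C*-algebras?
\end{qst}

Finally, Proposition~\ref{UCT} shows that the Universal Coefficient Theorem
is an invariant of commensurability only if it holds for all separable
nuclear C*-algebras.
One can ask for less.

\begin{qst}
Is every algebra in $\cS$ commensurable with one which satisfies the
Universal Coefficient Theorem?
\end{qst}

By Theorem~\ref{Main}, this is purely a question about the existence of
embeddings.
By~\cite{TWW}, a positive answer would imply that all tracial states on
algebras in $\cS$ are quasidiagonal.

\end{document}
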